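\documentclass[10pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title{A Short Proof of Analyticity, Convergence and Convergence Rate
for Recursive Maximum Likelihood Estimation in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tadi\'{c} proved that the asymptotic log-likelihood of an analytically
parameterized hidden Markov model is analytic, and that the recursive maximum
likelihood estimator, whenever it is stable, converges almost surely to a single
stationary point at a rate determined by the {\L}ojasiewicz exponent. We give a
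short proof of these results, under the same assumptions and with the same
rates. One scalar Poisson equation, solved in a complex domain, yields the
analyticity, and its derivative controls the noise of the algorithm. After the
iterates are shifted by the tail sum of the noise, the convergence and all three
rates follow from a one-step scalar inequality. The proof needs neither the
ergodic theory of the filter derivatives nor an analysis over time windows.
Beyond textbook facts, it uses only the {\L}ojasiewicz gradient inequality.
\end{abstract}

\begin{IEEEkeywords}
Hidden Markov models, recursive maximum likelihood, analyticity, Poisson
equation, {\L}ojasiewicz inequality, point-convergence, convergence rate.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

A hidden Markov model describes a sequence of noisy measurements of a Markov
chain which cannot be observed directly \cite{baum}, \cite{cappe}. When the
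measurements arrive one at a time, the parameters of the model can be estimated
by stochastic gradient ascent on the log-likelihood, with the gradient computed
from the optimal filter and its derivative. This is the recursive maximum
likelihood algorithm \cite{legland97}. The log-likelihood may have degenerate
and non-isolated stationary points, so it is not evident that the estimates have
a limit.

Tadi\'{c} \cite{tadic10} showed that they do. He proved that the asymptotic
log-likelihood is analytic, and used the {\L}ojasiewicz inequality to obtain
point-convergence and convergence rates. In its arXiv version, the proof
consists of nineteen lemmas and relies on the forgetting and ergodicity results
of \cite{td05} for the filter and its derivatives. It continues the filter
analytically, following Han and Marcus \cite{han}. Separately, it solves a
Poisson equation for the chain formed by the state, the observation, the filter
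and the filter derivative, and estimates the regularity of the solution.
Finally, it studies the iterates over time windows in which the step-sizes add
up to about a fixed constant.

Later work has mainly widened the scope of these results. Continuous
state-spaces are treated in \cite{td18a}, \cite{td18b}. The window method is
developed for general stochastic gradient search in \cite{tadic15}, and for
momentum methods with martingale noise in \cite{qiu}. Dereich and Kassing
\cite{dereich} prove point-convergence for martingale noise and polynomial
step-sizes by a different method, and Bena\"{\i}m \cite{benaim} approaches it
through asymptotic pseudotrajectories. Rates for the objective under a global
{\L}ojasiewicz inequality and martingale noise are obtained in \cite{wegrzyn}.

In this paper, we prove the three main theorems of \cite{tadic10} without using
any of the results just mentioned. There are two simplifications. First, we
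solve the Poisson equation for the scalar log-likelihood increment, and we do so
for complex values of the parameter and the filter. The constant in this
equation is the asymptotic log-likelihood, which is therefore analytic.
Differentiating the equation gives the Poisson equation needed for the
algorithm, and Cauchy's inequality gives the regularity of its solution. About
the filter derivative, we only need to know that it is bounded. Second, we add
to each iterate the sum of all future noise terms. The new sequence is a
gradient ascent with a small bias, and it can be analyzed step by step. Both the
objective $f$ and the function $f+\tau\|\nabla f\|^{2}$, with $\tau>0$ small,
satisfy the same scalar inequality along it. One lemma thus bounds the objective
and the gradient, and summation by parts bounds the distance to the limit.

The tools have well-known origins. The contraction estimate in Lemma
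\ref{lem:norm} is a form of Birkhoff's argument for positive matrices
\cite{birkhoff} (see \cite{legland00} for filter forgetting), and the adapted
norms used there are standard in the theory of dynamical systems. Continuing the
filter to a complex domain is the idea of \cite{han}, \cite{tadic10}. The
decomposition of Markovian noise through a Poisson equation is taken from
\cite{bmp}, and such equations are differentiated with respect to a parameter in
the sensitivity analysis of Markov chains \cite{marbach}. Absorbing noise into
the state is a version of the perturbed state method \cite{kushner}. Adding a
small gradient term to a Lyapunov function is familiar from second-order systems
\cite{haraux}. Lemma \ref{lem:scalar} is of Chung's type \cite{chung}; it is a
one-step counterpart of the comparison arguments in \cite{tadic10}, and related
estimates for forced gradient flows appear in \cite{huang}, \cite{benhassen}.
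Our contribution is the short proof obtained by combining these tools as
described above.

Section \ref{sec:main} specifies the model and the algorithm and states the
theorems. Section \ref{sec:proof} proves them.

\section{Main Results}\label{sec:main}

Let $\cX=\{1,\dots,N\}$ with $N>1$, and let $\cY$ be a Borel subset of a
Euclidean space. The data come from an $\cX\times\cY$-valued process
$\{(X_{n},Y_{n})\}_{n\geq0}$ satisfying
\begin{align*}
P(X_{n+1}=x,\,Y_{n+1}\in B\mid X_{0},Y_{0},\dots,X_{n},Y_{n})
=p(x|X_{n})\,Q(B|x),
\end{align*}
where $p$ and $Q$ are probability kernels. We write $E_{x}$ for the expectation
when $X_{0}=x$. The Euclidean norm, real or complex, and the induced matrix norm
are denoted by $\|\cdot\|$. We put $e=[1\cdots1]^{T}$ and
$\cP=\{u\in[0,\infty)^{N}:e^{T}u=1\}$. For a set $A$, $\cN_{\delta}(A)$ is its
open complex $\delta$-neighborhood.

The candidate models are indexed by an open set $\Theta\subseteq\bR^{d}$. Model
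$\theta$ has an initial distribution $u_{\theta}\in\cP$, transition
probabilities $p_{\theta}(x'|x)$ and observation densities $q_{\theta}(y|x)$,
the last two being Borel functions of their arguments. Let $R_{\theta}(y)$ be
the $N\times N$ matrix with $(x',x)$ entry
$r_{\theta}(y|x',x)=q_{\theta}(y|x')p_{\theta}(x'|x)$. The asymptotic
log-likelihood is
\begin{align}\label{eq:f}
f(\theta)=\lim_{n\to\infty}\frac{1}{n}
E\log\big(e^{T}R_{\theta}(Y_{n})\cdots R_{\theta}(Y_{1})u_{\theta}\big).
\end{align}
For $u\in[0,\infty)^{N}\setminus\{0\}$ and $V\in\bR^{d\times N}$, define
\begin{align*}
\phi_{\theta}(u,y)&=\log(e^{T}R_{\theta}(y)u), &
F_{\theta}(u,V,y)&=\nabla_{\theta}\phi_{\theta}(u,y)
+V\nabla_{u}\phi_{\theta}(u,y),\\
G_{\theta}(u,y)&=\frac{R_{\theta}(y)u}{e^{T}R_{\theta}(y)u}, &
H_{\theta}(u,V,y)&=\nabla_{\theta}G_{\theta}(u,y)+V\nabla_{u}G_{\theta}(u,y),
\end{align*}
where the gradient of a vector-valued map is its transposed Jacobian. The
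recursive maximum likelihood algorithm is
\begin{align}
\theta_{n+1}&=\theta_{n}+\alpha_{n}F_{\theta_{n}}(U_{n},V_{n},Y_{n+1}),
\label{eq:alg1}\\
U_{n+1}&=G_{\theta_{n+1}}(U_{n},Y_{n+1}),\label{eq:alg2}\\
V_{n+1}&=H_{\theta_{n+1}}(U_{n},V_{n},Y_{n+1}),\qquad n\geq0.\label{eq:alg3}
\end{align}
The step-sizes $\alpha_{n}$ are positive numbers, and we set
$\gamma_{n}=1+\sum_{i<n}\alpha_{i}$. The initial value
$(\theta_{0},U_{0},V_{0})$ lies in the domain of these maps and is independent
of $\{Y_{n}\}_{n\geq0}$. Let $\Lambda$ be the event that
$\{\theta_{n}\}_{n\geq0}$ stays in some compact subset of $\Theta$, i.e., that
it is bounded and bounded away from $\partial\Theta$.

The assumptions are those of \cite{tadic10}.

\begin{assumption}\label{a1}
$\alpha_{n}\to0$, $\gamma_{n}\to\infty$,
$\sup_{n}|\alpha_{n+1}^{-1}-\alpha_{n}^{-1}|<\infty$, and
$\sum_{n}\alpha_{n}^{2}\gamma_{n}^{2r}<\infty$ for some $r\in(1,\infty)$.
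\end{assumption}

\begin{assumption}\label{a2}
The chain $\{X_{n}\}_{n\geq0}$ is geometrically ergodic: its $n$-step transition
probabilities $p^{n}(x'|x)$ converge geometrically fast to a distribution
$\pi(x')$.
\end{assumption}

\begin{assumption}\label{a3}
There is a function $s_{\theta}(y|x')\geq0$ such that, for each compact
$K\subset\Theta$ and some $\varepsilon_{K}\in(0,1)$,
\begin{align*}
\varepsilon_{K}s_{\theta}(y|x')\leq r_{\theta}(y|x',x)
\leq\varepsilon_{K}^{-1}s_{\theta}(y|x')
\qquad(\theta\in K,\ x,x'\in\cX,\ y\in\cY).
\end{align*}
\end{assumption}

\begin{assumption}\label{a4}
For every $y\in\cY$, the functions $\phi_{\theta}(u,y)$, $G_{\theta}(u,y)$ are
real-analytic on $\Theta\times\cP$, and they extend from this set to
complex-valued functions $\hat{\phi}_{\eta}(w,y)$, $\hat{G}_{\eta}(w,y)$ of
$(\eta,w)\in\bC^{d}\times\bC^{N}$. For each compact $K\subset\Theta$, there are
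$\delta_{K}\in(0,1)$, $B_{K}<\infty$ and a Borel function
$\psi_{K}:\cY\to[1,\infty)$ such that on
$\cN_{\delta_{K}}(K)\times\cN_{\delta_{K}}(\cP)$ the extensions are holomorphic
and satisfy
\begin{align*}
|\hat{\phi}_{\eta}(w,y)|\leq\psi_{K}(y),\qquad
\|\hat{G}_{\eta}(w,y)\|\leq B_{K},
\end{align*}
and such that $\int\psi_{K}^{2}(y)\,Q(dy|x)<\infty$ for all $x\in\cX$.
\end{assumption}

Assumption \ref{a1} covers $\alpha_{n}=(n+1)^{-a}$ with $a\in(3/4,1]$. Examples
for Assumptions \ref{a3} and \ref{a4}, with finite, compactly supported, mixture
and Gaussian observations, can be found in \cite{tadic10}. The following are
Theorems 1--3 of that paper.

\begin{theorem}[Analyticity]\label{th1}
Under Assumptions \ref{a2}--\ref{a4}:
\begin{enumerate}
\item The limit (\ref{eq:f}) exists, and $f$ is analytic on $\Theta$.
\item Every $\theta\in\Theta$ admits constants $\delta_{\theta}\in(0,1)$,
$\mu_{\theta}\in(1,2]$, $M_{\theta}\in[1,\infty)$ for which
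\begin{align*}
|f(\theta')-f(\theta)|\leq M_{\theta}\|\nabla f(\theta')\|^{\mu_{\theta}}
\qquad(\theta'\in\Theta,\ \|\theta'-\theta\|\leq\delta_{\theta}).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence]\label{th2}
Under Assumptions \ref{a1}--\ref{a4}, almost surely on $\Lambda$, $\theta_{n}$
converges to a point $\hat{\theta}$ with $\nabla f(\hat{\theta})=0$.
\end{theorem}

\begin{theorem}[Convergence Rate]\label{th3}
Under Assumptions \ref{a1}--\ref{a4}, almost surely on $\Lambda$,
\begin{align*}
\|\nabla f(\theta_{n})\|^{2}=O(\gamma_{n}^{-\hat{p}}),\qquad
|f(\theta_{n})-f(\hat{\theta})|=O(\gamma_{n}^{-\hat{p}}),\qquad
\|\theta_{n}-\hat{\theta}\|=O(\gamma_{n}^{-\hat{q}}).
\end{align*}
Here $\hat{\mu}=\mu_{\hat{\theta}}$, $\hat{r}=1/(2-\hat{\mu})$ (with
$1/0=\infty$), $\hat{p}=\hat{\mu}\min\{r,\hat{r}\}$ and
$\hat{q}=\min\{(\hat{p}-1)/2,\,r-1\}$.
\end{theorem}

It is convenient to express the exponents through $\hat{s}=\min\{r,\hat{r}\}$.
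The inequality $(2-\hat{\mu})\hat{s}\leq1$ says that
$(\hat{p}-1)/2\geq\hat{s}-1$, with equality if $\hat{s}=\hat{r}$. Hence
\begin{align}\label{eq:exponents}
\hat{p}=\hat{\mu}\hat{s},\qquad\hat{q}=\hat{s}-1.
\end{align}

\section{Proof of Main Results}\label{sec:proof}

In Subsections \ref{sub:filter}--\ref{sub:noise}, $K\subset\Theta$ is an
arbitrary fixed compact set and $\psi=\psi_{K}$. The letter $C$ denotes finite
constants which may change from line to line. They may depend on $K$, but not on
the time index, the observations or the point at which a function is evaluated.
The extensions $\hat{\phi}$, $\hat{G}$ are taken to have the same derivatives as
$\phi$, $G$ on $K\times\cP$, also in the direction normal to
$\cP$.\footnote{This costs no generality. Replace the extensions by
$\hat{\phi}_{\eta}(w/e^{T}w,y)+\log e^{T}w$ and $\hat{G}_{\eta}(w/e^{T}w,y)$.
Assumption \ref{a4} remains true with a smaller $\delta_{K}$ and with
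$2\psi_{K}$, and the new extensions agree with $\phi$, $G$ at all points
$(\theta,cu)$ with $\theta\in\Theta$, $u\in\cP$, $c>0$. It also follows that
their Taylor coefficients on $K\times\cP$ are Borel in $y$, and hence so are
their values on $\cN_{\delta_{K}}(K)\times\cN_{\delta_{K}}(\cP)$.}

We use Cauchy's inequality in the following form: if a holomorphic function is
bounded by $B$ on $\cN_{\delta}(K)\times\cN_{\delta}(\cP)$, then on
$\cN_{\delta/2}(K)\times\cN_{\delta/2}(\cP)$ the function and its first
derivatives are bounded by $C_{\delta}B$ and Lipschitz with constant
$C_{\delta}B$. No convexity is needed, since points closer than $\delta/4$ are
joined by a segment in $\cN_{3\delta/4}(K)\times\cN_{3\delta/4}(\cP)$, and for
other pairs the Lipschitz estimate follows from boundedness.

\subsection{Optimal Filter and Its Properties}\label{sub:filter}

In this subsection, we find norms in which the linearized filter contracts at
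every step, and use them to build an invariant complex neighborhood of $\cP$.
Let $A_{\theta}(u,y)$ be the Jacobian of $G_{\theta}(\cdot,y)$ at $u$. Put
$\hat{G}^{0}_{\eta}(w)=w$ and
$\hat{G}^{n}_{\eta}(w,y_{1:n})
=\hat{G}_{\eta}(\hat{G}^{n-1}_{\eta}(w,y_{1:n-1}),y_{n})$,
where $y_{1:n}=(y_{1},\dots,y_{n})$.

\begin{lemma}\label{lem:norm}
Under Assumptions \ref{a3} and \ref{a4}, there are $\lambda\in(0,1)$,
$C_{1}\geq1$ and norms $|\cdot|_{u}$ on $\bC^{N}$, $u\in\cP$, such that
\begin{align*}
\|v\|\leq|v|_{u}\leq C_{1}\|v\|,\qquad
|A_{\theta}(u,y)v|_{G_{\theta}(u,y)}\leq\lambda|v|_{u}
\end{align*}
for all $\theta\in K$, $u\in\cP$, $y\in\cY$, $v\in\bC^{N}$.
\end{lemma}

\begin{IEEEproof}
Put $\kappa=\varepsilon_{K}^{2}$ and $\lambda=1-\kappa$. Write
$A=A_{\theta}(u,y)$, $u'=G_{\theta}(u,y)$ and
$T=R_{\theta}(y)/(e^{T}R_{\theta}(y)u)$. Then $Tu=u'$ and $Av=Tv-(e^{T}Tv)u'$,
so $e^{T}Av=0$. By Assumption \ref{a3}, entrywise,
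\begin{align}\label{eq:cone}
\kappa(e^{T}z)u'\leq Tz\leq\kappa^{-1}(e^{T}z)u'
\qquad\text{for }z\in[0,\infty)^{N}.
\end{align}
For real $v$, let $[v]_{u}=\inf\{b-a:au\leq v\leq bu\}$, with
$\inf\emptyset=\infty$. Adding a multiple of $u$ to $v$ does not change
$[v]_{u}$, so $[Av]_{u'}=[Tv]_{u'}$. We claim that
\begin{align*}
[Av]_{u'}\leq\kappa^{-1}\|v\|_{1},\qquad
[Av]_{u'}\leq\lambda[v]_{u},\qquad
\|v\|_{1}\leq[v]_{u}\ \text{ if }e^{T}v=0,
\end{align*}
where $\|\cdot\|_{1}$ is the $\ell^{1}$ norm. The first bound is (\ref{eq:cone})
applied to the positive and negative parts of $v$. If $au\leq v\leq bu$, then
(\ref{eq:cone}) applied to $v-au$ and $bu-v$ gives
\begin{align*}
\big(a+\kappa(e^{T}v-a)\big)u'\leq Tv\leq\big(b-\kappa(b-e^{T}v)\big)u',
\end{align*}
which proves the second. If also $e^{T}v=0$, then $a\leq0\leq b$ and
$|v_{j}|\leq(b-a)u_{j}$ for all $j$, which proves the third.

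Now take $u_{0}=u$ and any sequences $\theta^{(k)}\in K$, $y_{k}\in\cY$. Let
$u_{k}=G_{\theta^{(k)}}(u_{k-1},y_{k})$ and
$A_{k}=A_{\theta^{(k)}}(u_{k-1},y_{k})$. The three bounds give
$\|A_{n}\cdots A_{1}v\|_{1}\leq\kappa^{-1}\lambda^{n-1}\|v\|_{1}$ for $n\geq1$.
This extends to complex $v$, as the $\ell^{1}$ operator norm of a matrix is its
largest absolute column sum. Define
\begin{align*}
|v|_{u}=\sup\lambda^{-n}\|A_{n}\cdots A_{1}v\|_{1},
\end{align*}
the supremum being over all $n\geq0$ and all such sequences. The first assertion
holds with $C_{1}=\sqrt{N}/(\kappa\lambda)$. The second follows by placing
$(\theta,y)$ in front of the sequences.
\end{IEEEproof}

\begin{lemma}\label{lem:domain}
Under Assumptions \ref{a3} and \ref{a4}, there are $\delta\in(0,\delta_{K}/2)$,
$\rho\in(0,1)$ and an open set $W$, with
$\cN_{\delta}(\cP)\subseteq W\subseteq\cN_{\delta_{K}/2}(\cP)$, such that
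\begin{align*}
\hat{G}_{\eta}(w,y)\in W,\qquad
\|\hat{G}^{n}_{\eta}(w,y_{1:n})-\hat{G}^{n}_{\eta}(w',y_{1:n})\|\leq C\rho^{n}
\end{align*}
for all $\eta\in\cN_{\delta}(K)$, $w,w'\in W$, $n\geq0$ and
$y,y_{1},\dots,y_{n}\in\cY$.
\end{lemma}

\begin{IEEEproof}
By Cauchy's inequality, $\hat{G}$ and its Jacobian $D_{w}\hat{G}$ have a
Lipschitz constant $L\geq1$ on $\cN_{\delta_{K}/2}(K)\times\cN_{\delta_{K}/2}(\cP)$,
uniformly in $y$. Put
\begin{align*}
\rho=\frac{1+\lambda}{2},\qquad
\sigma=\min\Big\{\frac{\delta_{K}}{2},\frac{\rho-\lambda}{2C_{1}L}\Big\},\qquad
\delta=\frac{(1-\rho)\sigma}{C_{1}L}.
\end{align*}
Let $W$ be the union of the convex open balls $W_{u}=\{w:|w-u|_{u}<\sigma\}$,
$u\in\cP$. Then $\cN_{\delta}(\cP)\subseteq W\subseteq\cN_{\sigma}(\cP)$.

Given $\eta\in\cN_{\delta}(K)$, choose $\theta\in K$ with
$\|\eta-\theta\|<\delta$, and let $u'=G_{\theta}(u,y)$. For $w\in W_{u}$, we
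have $\|D_{w}\hat{G}_{\eta}(w,y)-A_{\theta}(u,y)\|\leq2L\sigma$, so Lemma
\ref{lem:norm} gives
\begin{align}\label{eq:contract}
|D_{w}\hat{G}_{\eta}(w,y)v|_{u'}\leq(\lambda+2C_{1}L\sigma)|v|_{u}
\leq\rho|v|_{u}.
\end{align}
Integrating along the segment from $u$ to $w$, we obtain
\begin{align*}
|\hat{G}_{\eta}(w,y)-u'|_{u'}
\leq\rho|w-u|_{u}+|\hat{G}_{\eta}(u,y)-\hat{G}_{\theta}(u,y)|_{u'}
<\rho\sigma+C_{1}L\delta=\sigma.
\end{align*}
Thus $\hat{G}_{\eta}(\cdot,y)$ maps $W_{u}$ into $W_{u'}$. By
(\ref{eq:contract}) and the chain rule,
$\|D_{w}\hat{G}^{n}_{\eta}(w,y_{1:n})\|\leq C_{1}\rho^{n}$ on $W$. Any two
points of $W$ are joined within $W$ by a path of length at most
$2\sigma+\sqrt{2}$ (pass through the centers of their balls), and the lemma
follows.
\end{IEEEproof}

\subsection{Analyticity}\label{sub:analytic}

In this subsection, we solve the Poisson equation for $\hat{\phi}$ and prove
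Theorem \ref{th1}. We keep $\delta$ and $W$ from Lemma \ref{lem:domain}, and
increase $\rho<1$ so that also $|p^{n}(x'|x)-\pi(x')|\leq C\rho^{n}$.

\begin{lemma}\label{lem:poisson}
Under Assumptions \ref{a2}--\ref{a4}, there are bounded functions
$\hat{f}(\eta)$ and $\Phi_{\eta}(w,x)$, $x\in\cX$, holomorphic in
$(\eta,w)\in\cN_{\delta}(K)\times W$, such that
\begin{align}\label{eq:poisson}
\hat{f}(\eta)+\Phi_{\eta}(w,x)
=E_{x}\Big(\hat{\phi}_{\eta}(w,Y_{1})
+\Phi_{\eta}\big(\hat{G}_{\eta}(w,Y_{1}),X_{1}\big)\Big).
\end{align}
For $\theta\in\Theta\cap\cN_{\delta}(K)$, the limit (\ref{eq:f}) exists and
equals $\hat{f}(\theta)$.
\end{lemma}

\begin{IEEEproof}
For $n\geq0$, $\eta\in\cN_{\delta}(K)$ and $w\in W$, let
\begin{align*}
h_{n}(\eta,w,x)=E_{x}\,\hat{\phi}_{\eta}
\big(\hat{G}^{n}_{\eta}(w,Y_{1:n}),Y_{n+1}\big).
\end{align*}
The integrand is holomorphic in $(\eta,w)$ and bounded by $\psi(Y_{n+1})$, so
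the functions $h_{n}$ are holomorphic and uniformly bounded. Since
$\hat{\phi}_{\eta}(\cdot,y)$ is Lipschitz on $W$ with constant $C\psi(y)$, Lemma
\ref{lem:domain} gives $|h_{n}(\eta,w,x)-h_{n}(\eta,w',x)|\leq C\rho^{n}$. By
the Markov property,
\begin{align}\label{eq:markov}
h_{m+n}(\eta,w,x)
=E_{x}\,h_{n}\big(\eta,\hat{G}^{m}_{\eta}(w,Y_{1:m}),X_{m}\big).
\end{align}
On the right side, replace $\hat{G}^{m}_{\eta}(w,Y_{1:m})$ by a fixed
$w_{0}\in\cP$, and then the law of $X_{m}$ by $\pi$. This yields
\begin{align*}
\Big|h_{m+n}(\eta,w,x)-\sum_{x'\in\cX}\pi(x')h_{n}(\eta,w_{0},x')\Big|
\leq C(\rho^{n}+\rho^{m}).
\end{align*}
For $k'\geq k$, apply this twice with $n=\lfloor k/2\rfloor$ to get
$|h_{k}(\eta,w,x)-h_{k'}(\eta,w',x')|\leq C\rho^{k/2}$ for all $w,w',x,x'$.
Hence $h_{k}$ converges uniformly to a holomorphic function $\hat{f}$ of $\eta$
alone, and $|h_{k}-\hat{f}|\leq C\rho^{k/2}$. The sum
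$\Phi=\sum_{k\geq0}(h_{k}-\hat{f})$ is therefore bounded and holomorphic.
Summing (\ref{eq:markov}) with $m=1$, we find that
$E_{x}\Phi_{\eta}(\hat{G}_{\eta}(w,Y_{1}),X_{1})
=\Phi_{\eta}(w,x)-h_{0}(\eta,w,x)+\hat{f}(\eta)$, which is (\ref{eq:poisson}).

For $\theta\in\Theta\cap\cN_{\delta}(K)$, the logarithm in (\ref{eq:f}) equals
$\sum_{k<n}\phi_{\theta}(\hat{G}^{k}_{\theta}(u_{\theta},Y_{1:k}),Y_{k+1})$. Its
expectation is $\sum_{k<n}Eh_{k}(\theta,u_{\theta},X_{0})=n\hat{f}(\theta)+O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th1}]
Part (i) is Lemma \ref{lem:poisson} with $K=\{\theta\}$. The {\L}ojasiewicz
gradient inequality \cite{loja} states that if $f$ is real-analytic near
$\theta$, then there are $\nu\in(0,1)$ and $c>0$ such that
$|f(\theta')-f(\theta)|^{\nu}\leq c\|\nabla f(\theta')\|$ for all $\theta'$ near
$\theta$. As $|f(\theta')-f(\theta)|\leq1$ near $\theta$, we may increase $\nu$
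so that $\nu\geq1/2$. Part (ii) follows with $\mu_{\theta}=1/\nu$.
\end{IEEEproof}

\subsection{Decomposition of Algorithm (\ref{eq:alg1})--(\ref{eq:alg3})}
\label{sub:noise}

We write (\ref{eq:alg1}) as
\begin{align}\label{eq:sa}
\theta_{n+1}=\theta_{n}+\alpha_{n}(\nabla f(\theta_{n})+\xi_{n}),\qquad
\xi_{n}=F_{\theta_{n}}(U_{n},V_{n},Y_{n+1})-\nabla f(\theta_{n}),
\end{align}
and control the noise $\xi_{n}$ by differentiating (\ref{eq:poisson}).

\begin{lemma}\label{lem:noise}
Under Assumptions \ref{a1}--\ref{a4}, the series
$\sum_{n}\alpha_{n}\gamma_{n}^{r}\xi_{n}$ converges almost surely on $\Lambda$.
\end{lemma}

\begin{IEEEproof}
Countably many compact sets exhaust $\Theta$, so it is enough to work on
$\Lambda_{K}=\{\theta_{n}\in K\text{ for all }n\}$. By independence and Fubini's
theorem, we may take $(\theta_{0},U_{0},V_{0})$ to be deterministic, and let $C$
depend on it. Dividing $U_{0}$ and $V_{0}$ by $e^{T}U_{0}$ does not affect the
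recursion, so we may also assume $U_{0}\in\cP$.

Let $I_{n}$ be the indicator of $\{\theta_{0},\dots,\theta_{n}\in K\}$, and let
$v_{n}^{T}$ be a fixed row of $V_{n}$. When $I_{n+1}=1$, (\ref{eq:alg3}), Lemma
\ref{lem:norm} and the boundedness of $\nabla_{\theta}G$ give
$|v_{n+1}|_{U_{n+1}}\leq\lambda|v_{n}|_{U_{n}}+C$. Consequently,
\begin{align}\label{eq:bounded}
\|V_{n}\|\leq C,\qquad
\|F_{\theta_{n}}(U_{n},V_{n},Y_{n+1})\|\leq C\psi(Y_{n+1})
\qquad\text{when }I_{n}=1.
\end{align}

For $\theta\in K$ and $u\in\cP$, let
$\Psi_{\theta}(u,V,x)=\nabla_{\eta}\Phi_{\theta}(u,x)+V\nabla_{w}\Phi_{\theta}(u,x)$.
In (\ref{eq:poisson}), put $\eta=\theta+t$, $w=u+V^{T}t$, and take the gradient
in $t$ at $t=0$. This may be done under the expectation, because the integrand
is holomorphic in $t$ and bounded by $\psi(Y_{1})+C$. The chain rule gives
\begin{align}\label{eq:poisson2}
\nabla f(\theta)+\Psi_{\theta}(u,V,x)
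=E_{x}\Big(F_{\theta}(u,V,Y_{1})
+\Psi_{\theta}\big(G_{\theta}(u,Y_{1}),H_{\theta}(u,V,Y_{1}),X_{1}\big)\Big).
\end{align}
Define $\Psi_{n}=\Psi_{\theta_{n}}(U_{n},V_{n},X_{n})$ and
\begin{align*}
J_{n+1}(\theta)=\Psi_{\theta}\big(G_{\theta}(U_{n},Y_{n+1}),
H_{\theta}(U_{n},V_{n},Y_{n+1}),X_{n+1}\big),
\end{align*}
so that $\Psi_{n+1}=J_{n+1}(\theta_{n+1})$. When $I_{n}=1$, (\ref{eq:bounded})
and Cauchy's inequality for $\Phi$ and $\hat{G}$ show that $\|\Psi_{n}\|\leq C$,
and that $J_{n+1}$ is bounded by $C$ and $C$-Lipschitz on $K$. By
(\ref{eq:poisson2}), the variables
\begin{align*}
D_{n+1}=I_{n}\big(\xi_{n}+J_{n+1}(\theta_{n})-\Psi_{n}\big)
\end{align*}
are martingale differences for the filtration generated by $\{(X_{n},Y_{n})\}$,
and $\|D_{n+1}\|\leq C\psi(Y_{n+1})$. On $\Lambda_{K}$,
\begin{align*}
\xi_{n}=D_{n+1}+\big(J_{n+1}(\theta_{n+1})-J_{n+1}(\theta_{n})\big)
+(\Psi_{n}-\Psi_{n+1}).
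\end{align*}

Multiply this by $b_{n}=\alpha_{n}\gamma_{n}^{r}$ and sum over $n$. Note that
$\alpha_{n}\leq b_{n}$, $\sum_{n}b_{n}^{2}<\infty$ and
$\sup_{n}E\psi^{2}(Y_{n+1})<\infty$. The first series is a martingale bounded in
$L^{2}$, so it converges almost surely. By (\ref{eq:alg1}) and
(\ref{eq:bounded}), the second is dominated by
$C\sum_{n}b_{n}^{2}\psi(Y_{n+1})$, which has a finite mean. The third converges
by summation by parts, because $\Psi_{n}$ is bounded, $b_{n}\to0$, and, by
Assumption \ref{a1},
\begin{align*}
|b_{n+1}-b_{n}|
\leq|\alpha_{n+1}-\alpha_{n}|\gamma_{n+1}^{r}
+\alpha_{n}(\gamma_{n+1}^{r}-\gamma_{n}^{r})
\leq C\alpha_{n}(b_{n+1}+b_{n})\leq C(b_{n}^{2}+b_{n+1}^{2}).
\end{align*}
\end{IEEEproof}

\subsection{Convergence and Convergence Rate}\label{sub:rate}

The rest of the proof is deterministic, and Assumptions \ref{a1}--\ref{a4} are
in force throughout. Since $\gamma_{n+1}/\gamma_{n}$ is bounded, comparison with
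an integral gives
\begin{align}\label{eq:integral}
\sum_{k\geq n}\alpha_{k}\gamma_{k}^{-a}=O(\gamma_{n}^{1-a})
\qquad\text{for }a>1.
\end{align}
We need two further facts about sequences.

\begin{lemma}\label{lem:abel}
Let $a\geq0$ and $b<a$. If $\sum_{k}z_{k}$ is a convergent series of vectors
with $\sum_{k\geq n}z_{k}=O(\gamma_{n}^{-a})$, then $\sum_{k}\gamma_{k}^{b}z_{k}$
converges and $\sum_{k\geq n}\gamma_{k}^{b}z_{k}=O(\gamma_{n}^{b-a})$.
\end{lemma}

\begin{IEEEproof}
With $S_{n}=\sum_{k\geq n}z_{k}$, we have
\begin{align*}
\sum_{k=n}^{m}\gamma_{k}^{b}z_{k}
=\gamma_{n}^{b}S_{n}-\gamma_{m}^{b}S_{m+1}
+\sum_{k=n+1}^{m}(\gamma_{k}^{b}-\gamma_{k-1}^{b})S_{k}.
\end{align*}
The norm of the right side is at most
$C\gamma_{n}^{b-a}+C\int_{\gamma_{n}}^{\infty}t^{b-a-1}dt=O(\gamma_{n}^{b-a})$,
uniformly in $m\geq n$.
\end{IEEEproof}

\begin{lemma}\label{lem:scalar}
Let $\mu\in(1,2]$, $s>0$ and $(2-\mu)s\leq1$. If a bounded real sequence
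satisfies
\begin{align}\label{eq:scalar}
z_{n+1}\leq z_{n}-2c\,\alpha_{n}|z_{n}|^{2/\mu}+c'\alpha_{n}\gamma_{n}^{-2s}
\end{align}
for some $c,c'>0$ and all large $n$, then $|z_{n}|=O(\gamma_{n}^{-\mu s})$.
\end{lemma}

\begin{IEEEproof}
Let $p=\mu s$. Choose $B>0$ and $n_{0}$ such that, for $n\geq n_{0}$,
(\ref{eq:scalar}) holds and
\begin{align*}
\alpha_{n}\leq1,\qquad cB^{2/\mu}\geq c',\qquad
cB^{2/\mu-1}\gamma_{n}^{-(2-\mu)s}\geq p/\gamma_{n}.
\end{align*}
The last condition is met by taking $B$ large if $\mu<2$, and $n_{0}$ large if
$\mu=2$. For $n\geq n_{0}$, (\ref{eq:scalar}) shows that
\begin{align}\label{eq:drift}
|z_{n}|\geq B\gamma_{n}^{-p}\quad\Longrightarrow\quad
z_{n+1}\leq z_{n}-c\,\alpha_{n}|z_{n}|^{2/\mu}.
\end{align}

Suppose that $z_{m}\leq-B\gamma_{m}^{-p}$ for some $m\geq n_{0}$. By induction,
(\ref{eq:drift}) gives $z_{n}\leq z_{m}\leq-B\gamma_{n}^{-p}$ and
$z_{n+1}\leq z_{n}-c\,\alpha_{n}|z_{m}|^{2/\mu}$ for all $n\geq m$. Then
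$z_{n}\to-\infty$, contrary to boundedness. Thus $\gamma_{n}^{p}z_{n}>-B$ for
$n\geq n_{0}$.

If $z_{n}\geq B\gamma_{n}^{-p}$, then (\ref{eq:drift}), the choice of $B$ and
the inequality $1-pt\leq(1+t)^{-p}$ for $t\geq0$ give
\begin{align*}
z_{n+1}\leq(1-p\alpha_{n}/\gamma_{n})z_{n}
\leq(\gamma_{n}/\gamma_{n+1})^{p}z_{n}.
\end{align*}
Otherwise, (\ref{eq:scalar}) gives
$z_{n+1}\leq(B+c')\gamma_{n}^{-p}\leq2^{p}(B+c')\gamma_{n+1}^{-p}$. In both
cases, $\gamma_{n+1}^{p}z_{n+1}\leq\max\{\gamma_{n}^{p}z_{n},\,2^{p}(B+c')\}$,
so $\gamma_{n}^{p}z_{n}$ is bounded above.
\end{IEEEproof}

From now on, fix a sample in $\Lambda$ for which the series of Lemma
\ref{lem:noise} converges. Constants may depend on this sample. Lemma
\ref{lem:abel}, with $a=0$ and $b=-r$, allows us to define
\begin{align}\label{eq:shift}
\vartheta_{n}=\theta_{n}+\sum_{k\geq n}\alpha_{k}\xi_{k},\qquad
\text{and gives}\qquad\|\vartheta_{n}-\theta_{n}\|=O(\gamma_{n}^{-r}).
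\end{align}
By (\ref{eq:sa}), $\vartheta_{n+1}-\vartheta_{n}=\alpha_{n}\nabla f(\theta_{n})$,
which tends to zero. Let $K\subset\Theta$ now be a compact neighborhood of the
closure of $\{\theta_{n}\}_{n\geq0}$. We consider only large $n$, for which the
segments $[\theta_{n},\vartheta_{n}]$ and $[\vartheta_{n},\vartheta_{n+1}]$ lie
in $K$. With $g_{n}=\nabla f(\vartheta_{n})$ and
$\beta_{n}=\nabla f(\theta_{n})-g_{n}$, we have
\begin{align}\label{eq:biased}
\vartheta_{n+1}=\vartheta_{n}+\alpha_{n}(g_{n}+\beta_{n}),\qquad
\|\beta_{n}\|=O(\gamma_{n}^{-r}).
\end{align}
Choose $\tau>0$ such that $4\tau\|\nabla^{2}f\|\leq1$ on $K$, and put
$f_{t}=f+t\|\nabla f\|^{2}$.

\begin{lemma}\label{lem:ascent}
For $t\in\{0,\tau\}$ and all large $n$,
\begin{align}\label{eq:ascent}
f_{t}(\vartheta_{n+1})\geq f_{t}(\vartheta_{n})
+\tfrac{1}{4}\alpha_{n}\|g_{n}\|^{2}-C\alpha_{n}\gamma_{n}^{-2r}.
\end{align}
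Moreover, $f(\vartheta_{n})$ has a finite limit $f^{*}$.
\end{lemma}

\begin{IEEEproof}
Since $\nabla f_{t}=\nabla f+2t(\nabla^{2}f)\nabla f$, we have
$\|\nabla f_{t}(\vartheta_{n})-g_{n}\|\leq\|g_{n}\|/2$. Therefore
\begin{align*}
\nabla f_{t}(\vartheta_{n})^{T}(g_{n}+\beta_{n})
\geq\tfrac{1}{2}\|g_{n}\|^{2}-\tfrac{3}{2}\|g_{n}\|\|\beta_{n}\|
\geq\tfrac{3}{8}\|g_{n}\|^{2}-\tfrac{9}{2}\|\beta_{n}\|^{2}.
\end{align*}
The remainder in the first-order Taylor expansion of $f_{t}$ along
(\ref{eq:biased}) is at most $C\alpha_{n}^{2}(\|g_{n}\|^{2}+\|\beta_{n}\|^{2})$
in absolute value, and $C\alpha_{n}\leq1/8$ eventually. This proves
(\ref{eq:ascent}). Taking $t=0$, we see that
$f(\vartheta_{n})+C\sum_{k<n}\alpha_{k}\gamma_{k}^{-2r}$ is eventually
non-decreasing. By (\ref{eq:integral}), the sum converges and the sequence is
bounded, so $f(\vartheta_{n})$ converges.
\end{IEEEproof}

\begin{lemma}\label{lem:rates}
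Suppose that $|f(\vartheta_{n})-f^{*}|\leq C\|g_{n}\|^{\mu}$ for some
$\mu\in(1,2]$ and all large $n$. Then $s=\min\{r,1/(2-\mu)\}>1$, and
\begin{align*}
|f(\vartheta_{n})-f^{*}|+\|g_{n}\|^{2}=O(\gamma_{n}^{-\mu s}),\qquad
\sum_{k\geq n}\|\vartheta_{k+1}-\vartheta_{k}\|=O(\gamma_{n}^{1-s}).
\end{align*}
\end{lemma}

\begin{IEEEproof}
We have $s>1$ because $r>1$ and $\mu>1$. For $t\in\{0,\tau\}$, let
$z_{n}=f^{*}-f_{t}(\vartheta_{n})$. As $g_{n}$ is bounded and $\mu\leq2$, we have
$|z_{n}|\leq C\|g_{n}\|^{\mu}$. Hence $z_{n}$ is bounded, and (\ref{eq:ascent})
implies (\ref{eq:scalar}). By Lemma \ref{lem:scalar}, both
$f^{*}-f(\vartheta_{n})$ and $f^{*}-f(\vartheta_{n})-\tau\|g_{n}\|^{2}$ are
$O(\gamma_{n}^{-\mu s})$. Subtracting gives the first assertion.

Next, sum (\ref{eq:ascent}) with $t=0$, and use (\ref{eq:integral}) and
$\mu s\geq2s-1$:
\begin{align*}
\sum_{k\geq n}\alpha_{k}\|g_{k}\|^{2}
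\leq4\big(f^{*}-f(\vartheta_{n})\big)
+C\sum_{k\geq n}\alpha_{k}\gamma_{k}^{-2s}=O(\gamma_{n}^{1-2s}).
\end{align*}
Lemma \ref{lem:abel}, with $a=2s-1$ and $b=s$, now gives
$\sum_{k\geq n}\alpha_{k}\gamma_{k}^{s}\|g_{k}\|^{2}=O(\gamma_{n}^{1-s})$. Since
$\|g_{k}\|\leq\gamma_{k}^{s}\|g_{k}\|^{2}+\gamma_{k}^{-s}$, (\ref{eq:biased})
yields
\begin{align*}
\|\vartheta_{k+1}-\vartheta_{k}\|
\leq\alpha_{k}\gamma_{k}^{s}\|g_{k}\|^{2}+C\alpha_{k}\gamma_{k}^{-s}.
\end{align*}
The second assertion follows by summing and using (\ref{eq:integral}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorems \ref{th2} and \ref{th3}]
The set of accumulation points of $\{\vartheta_{n}\}$ is a compact subset of
$\Theta$ on which $f=f^{*}$. Cover it by finitely many open balls with centers
$\theta$ in this set and radii $\delta_{\theta}$ from Theorem \ref{th1}. For
large $n$, $\vartheta_{n}$ lies in one of these balls. As $g_{n}$ is bounded,
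the hypothesis of Lemma \ref{lem:rates} holds with $\mu$ equal to the smallest
of the corresponding exponents $\mu_{\theta}$. Hence $\vartheta_{n}$ converges
to some $\hat{\theta}\in K$, and $g_{n}\to0$. By (\ref{eq:shift}),
$\theta_{n}\to\hat{\theta}$, and by continuity $\nabla f(\hat{\theta})=0$ and
$f(\hat{\theta})=f^{*}$. This proves Theorem \ref{th2}.

Now that $\vartheta_{n}\to\hat{\theta}$, Lemma \ref{lem:rates} applies with
$\mu=\hat{\mu}$. In view of (\ref{eq:exponents}), it gives the three bounds of
Theorem \ref{th3} with $\vartheta_{n}$ in place of $\theta_{n}$. By
(\ref{eq:shift}), (\ref{eq:biased}) and Taylor's formula,
\begin{align*}
\|\nabla f(\theta_{n})-g_{n}\|+\|\theta_{n}-\vartheta_{n}\|
\leq C\gamma_{n}^{-r},\qquad
|f(\theta_{n})-f(\vartheta_{n})|
\leq C\gamma_{n}^{-r}(\|g_{n}\|+\gamma_{n}^{-r}).
\end{align*}
Since $\hat{p}\leq2r$ and $\hat{q}\leq r$, the bounds hold for $\theta_{n}$ as
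well.
\end{IEEEproof}

\section{Conclusion}

We have given a self-contained proof of the analyticity, convergence and
convergence rate theorems of \cite{tadic10}. The hidden Markov structure enters
only through the contraction of the filter and the holomorphic Poisson equation
(\ref{eq:poisson}). Subsection \ref{sub:rate} does not use this structure. It
applies to any recursion of the form (\ref{eq:sa}) which stays in a compact
subset of $\Theta$, provided that $\alpha_{n}\to0$, $\gamma_{n}\to\infty$, the
series $\sum_{n}\alpha_{n}\gamma_{n}^{r}\xi_{n}$ converges for some $r>1$, and
$f$ is of class $C^{3}$ and satisfies the {\L}ojasiewicz inequality.

\end{document}
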